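\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Magnetic relaxation need not find the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field frozen into an incompressible fluid keeps its topology while it loses energy. We show that it can be trapped at an arbitrarily large multiple of the least energy its topology allows, behind an arbitrarily high barrier. The examples are split links of unknotted, untwisted flux tubes. It follows that Moffatt's energy spectrum can have more than one level, and we construct a smooth field for which it has infinitely many.
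\end{abstract}

\maketitle

\section{Introduction}

In a perfectly conducting, incompressible fluid, a magnetic field $B$ is carried along by volume-preserving diffeomorphisms. If the fluid is viscous then energy is dissipated, but field lines that are linked stay linked and prevent the magnetic energy $E(B)=\int |B|^2$ from decaying to zero. Arnold \cite{Ar} posed the problem of minimizing $E$ among all fields of a given topology, and Moffatt \cite{M1} developed this relaxation into a method for finding equilibria. The infimum in Arnold's problem is called the \emph{ground state energy}.

It is a basic question whether relaxation can always bring a field close to this infimum. Moffatt \cite{M2} pointed out that two configurations of one knot or link of flux tubes might relax to different energies, and he called the resulting set of numbers the \emph{energy spectrum}. To our knowledge no spectrum has been proved to contain more than one number. Here we prove that relaxation can miss the ground state energy by any prescribed factor, and that this remains so if the energy is allowed to rise by any prescribed factor along the way.

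By a \emph{field} we mean a smooth, compactly supported, divergence-free vector field on $\RR^3$. An \emph{isotopy} is a smooth, compactly supported, volume-preserving isotopy of $\RR^3$, and it acts on fields by push-forward. Our lower bounds hold for a wider class of motions. If $B$ is supported in an open set $\Omega$, a \emph{deformation of $B$ on $\Omega$} is a family $B_t=(g_t)_*B$, $t\in[0,1]$, where the maps $g_t:\Omega\to\RR^3$ are volume-preserving $C^1$ embeddings, $g_0$ is the inclusion, and $g_t(x)$ and $Dg_t(x)$ are continuous in $(t,x)$.

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for every $R\ge 1$ and every open ball $\Omega$, some non-zero field $B_0$ supported in $\Omega$ has the following two properties.
\begin{enumerate}
\item An isotopy supported in $\Omega$ carries $B_0$ to a field of energy less than $E(B_0)/R$.
\item If a deformation of $B_0$ on $\Omega$ has $E(B_t)\le R\,E(B_0)$ for all $t$, then $E(B_t)>c\,E(B_0)$ for all $t$.
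\end{enumerate}
\end{theorem}

The theorem applies to every relaxation scheme that transports the field by an incompressible flow and does not increase $E$, such as Moffatt's equations \cite{M1,BFV}. It also applies to non-resistive magnetohydrodynamics, viscous or not, where the sum of the kinetic and magnetic energies does not increase. There the initial kinetic energy may be as large as $(R-1)E(B_0)$. In each case $E(B_t)>c\,E(B_0)$ for as long as the solution is classical. The fluid may fill any domain containing $\Omega$ or, by lifting the flow, a flat torus.

Minimizers need not be smooth, so we define the levels of the spectrum as infima. For $h>E(B)$, let $m(B,h)$ be the infimum of the energies of the fields that can be reached from $B$ by isotopies along which $E\le h$. The \emph{spectrum} of $B$ is the set of all numbers $m(B',h)$ with $B'$ isotopic to $B$ and $h>E(B')$. Its infimum is the ground state energy of $B$.

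\begin{theorem}\label{levels}
For all $n$ and $R\ge1$ there is a field whose spectrum contains $n$ positive numbers, each at least $R$ times the one before. There is also a field whose spectrum is infinite.
\end{theorem}

Most rigorous work on Arnold's problem concerns the ground state. Lower bounds come from helicity \cite{Ar}, from knotting and linking \cite{F1}, and from the asymptotic crossing number of Freedman and He \cite{FH}; see \cite{AK} for a survey. Ground state energies of knots and links have been estimated by comparison with tight ropes \cite{MR,RM}. Other work asks what a relaxing field converges to, and whether it can be equivalent to an equilibrium \cite{BFV,K,EP}. All bounds that depend only on the topology of the field take the same value on isotopic fields, so none of them can separate two levels of a spectrum.

For ropes of fixed thickness, trapped configurations are known. Coward and Hass \cite{CH} found a split link that cannot be pulled apart while the length of each component is preserved. Kusner and Kusner \cite{KK} and Bauermeister \cite{B} gave trapped links for which only the total length is constrained. These proofs rest on sharp estimates for curves of definite thickness. A flux tube has no definite thickness. It can be squeezed, and it can be moved past an obstacle a few field lines at a time, at a cost proportional to the flux being moved.

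Our field is supported on two links of tubes. The first is a chain $A_1,\dots,A_5$ of large volume. Its middle tube $A_3$ has unit flux and is pinched into an hourglass, while the other four have much larger flux. The second is a \emph{necklace}, a closed chain of many short tubes $N_1,\dots,N_k$, which encircles both strands of $A_3$ at the waist of the hourglass. The necklace can be lifted off over either end of the chain, and once this is done both links can shed almost all their energy. The arrangement of a small ring about a waist between two bulky ends is due to Coward and Hass \cite{CH}, and Bauermeister \cite{B} formed the ends from linked rings. What is new is the use of a necklace for the ring. A bound on the energy confines a necklace to a thin neighborhood of a curve of bounded length. Such a set has small capacity, and so cannot meet all the lines of $A_3$. This takes the place of thickness.

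The construction gives the following quantitative statement.

\begin{theorem}\label{specific}
There is a constant $C_0\ge 12$ with the following property. For every $R\ge C_0$ and $\eta>0$ there are a ball $\Omega$ and two fields $B_0$ and $B_*$, supported in $\Omega$ and related by an isotopy supported in $\Omega$, such that
\[
E(B_0)\le C_0,\qquad E(B_*)<\eta,
\]
and every deformation of $B_0$ on $\Omega$ with $E(B_t)\le R$ for all $t$ has $E(B_t)>1/10$ for all $t$.
\end{theorem}

The constant deformation shows that $E(B_0)>1/10$. Theorem \ref{main} therefore follows, with $c=1/(10C_0)$, by applying Theorem \ref{specific} with $C_0R$ in place of $R$ and $\eta=1/(10R)$, and then rescaling $\Omega$. The tubes in our examples have unequal fluxes and volumes. We do not decide whether the spectrum of a single uniform knotted tube, or of a link of identical tubes, can have more than one level.

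Section \ref{capacity} shows that a tube of bounded energy has field lines avoiding any given set of small capacity. Section \ref{necklace} uses such lines to define an integer that records the position of the necklace on the chain and cannot change while the energy is bounded. We build the fields and prove Theorem \ref{specific} in Section \ref{construction}, and we deduce Theorem \ref{levels} in Section \ref{spectrum}.

\section{A Capacity Inequality}\label{capacity}

Let $\DD_r$ be the closed disk of radius $r$ about the origin in $\RR^2$. Fix a smooth function $f:\RR^2\to[0,1]$ that equals $1$ on $\DD_1$ and vanishes outside $\DD_2$. A \emph{tube} of \emph{volume} $V>0$ and \emph{flux} $\Phi>0$ is a $C^1$ embedding
\[
e:\DD_3\times\RR/\ZZ\to\RR^3,\qquad |\det De|\equiv V/\pi,
\]
together with the vector field that equals $(\Phi/V)f(\xi)\,\partial_se$ at the point $e(\xi,s)$ and vanishes off the image of $e$. When $e$ is smooth this is a field in our sense. Its energy is
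\begin{equation}\label{energy}
\frac{\Phi^2}{\pi V}\int_{\DD_3}\int_0^1 f(\xi)^2\,|\partial_se|^2\,ds\,d\xi .
\end{equation}
The \emph{lines} of the tube are the closed curves $s\mapsto e(\xi,s)$ with $\xi\in\DD_1$. They fill a volume $V$ and carry a flux $\Phi$. A volume-preserving embedding $g$ takes $e$ to a tube $g\circ e$ of the same volume and flux, and pushes the field of $e$ forward to that of $g\circ e$. Two disjoint tubes are \emph{linked} if their cores have non-zero linking number. In that case every line of one has non-zero linking number with every line of the other.

The next proposition is a form of the length--area method, which Freedman and He \cite{FH} applied to the energy of flux tubes.

\begin{proposition}\label{cap}
Consider a tube of volume $V$, flux $\Phi$ and energy at most $E$.
\begin{enumerate}
\item Some line has length at most $\sqrt{EV}/\Phi$.
\item If every line meets a given closed ball of radius $r$, then
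\[
1\le \frac{3\sqrt{Er}}{\Phi}+\frac{34\,r^3}{V}.
\]
\item Let $q$ be a closed curve of length at most $L$, and let $0<\delta\le L/3$. If every line meets the $\delta$-neighborhood of $q$, then
\[
1\le \frac{8}{\Phi}\sqrt{\frac{EL}{\log (L/\delta)}}+\frac{68\,L^3}{V}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Give the set of lines the probability measure $d\xi/\pi$. By \eqref{energy} and the Cauchy--Schwarz inequality, the mean squared length of a line is at most $EV/\Phi^2$. This proves (1).

Now let $\phi:\RR^3\to[0,1]$ be a compactly supported Lipschitz function that takes the value $1$ somewhere on every line. Let $p$ be the measure of the set of lines on which it also takes the value $0$. Along each of these lines $\phi$ has total variation at least $2$. Writing $B$ for the field of the tube and changing variables, we get
\[
2p\,\Phi\le \frac{\Phi}{\pi}\int_{\DD_1}\int_0^1|\nabla\phi\cdot\partial_se|\,ds\,d\xi\le\int_{\RR^3}|B\cdot\nabla\phi|\le \sqrt{E}\,\|\nabla\phi\|_{2}.
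\]
The remaining lines fill a volume $(1-p)V$ inside $\{\phi>0\}$. Hence
\begin{equation}\label{general}
1\le \frac{\sqrt E\,\|\nabla\phi\|_2}{2\Phi}+\frac{\operatorname{vol}\{\phi>0\}}{V}.
\end{equation}

For (2), let $\phi$ fall linearly from $1$ to $0$ between the radii $r$ and $2r$. Then $\|\nabla\phi\|_2^2=28\pi r/3<36r$ and $\operatorname{vol}\{\phi>0\}<34r^3$.

For (3), let $d$ be the distance to $q$ and let $v(r)$ be the volume of $\{d<r\}$. If $r\le L$ then this set is covered by at most $2L/r$ balls of radius $2r$, so $v(r)\le 68Lr^2$. Put $\ell=\log(L/\delta)\ge1$. Let $\phi$ equal $1$ where $d\le\delta$, equal $\log(L/d)/\ell$ where $\delta\le d\le L$, and vanish elsewhere. Then
\[
\ell^2\,\|\nabla\phi\|_2^2\le\int_{\delta<d<L}d^{-2}\le \frac{v(L)}{L^2}+\int_\delta^L\frac{2v(r)}{r^3}\,dr\le 68L(1+2\ell)\le 204\,L\ell .
\]
Also $\operatorname{vol}\{\phi>0\}\le 68L^3$. Substituting in \eqref{general} gives (3).
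\end{proof}

\section{Necklaces Around Chains}\label{necklace}

We now give conditions under which a necklace cannot leave the middle of a chain. In this section $\cO$ and $\cI$ denote open subsets of $\RR^3$ diffeomorphic to $\RR^3$, and the subscripts of the tubes $N_i$ are taken modulo $k$. We write
\[
c(\tau)=\bigl(0,\ 10\cos(2\pi\tau/k),\ 10\sin(2\pi\tau/k)\bigr),\qquad \tau\in\RR/k\ZZ .
\]

\begin{proposition}\label{trap}
Let $R\ge12$ and let $k$ satisfy $\log(\sqrt k/7)>256R^{3/2}$. Suppose that $B_0$ is the sum of the fields of disjoint smooth tubes $A_1,\dots,A_5$ and $N_1,\dots,N_k$ with the following properties.
\begin{enumerate}
\item The tubes $A_i$ lie in $\cO$ and the tubes $N_i$ lie in $\cI$, where $\cO$ and $\cI$ are disjoint subsets of a ball $\Omega$.
\item The tube $A_i$ is linked with $A_{i+1}$ for $1\le i\le4$, and $N_i$ is linked with $N_{i+1}$ for all $i$.
\item Each $A_i$ has volume at least $2000R^3$. The flux of $A_3$ is $1$, and the other four have flux $12R$.
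\item The flux and volume of each $N_i$ satisfy $\Phi^2/V=k$, and $N_i$ lies within distance $1/4$ of $c(i)$.
\item The tube $A_2$ lies in $\{x<-12\}$ and $A_4$ lies in $\{x>12\}$. Each line of $A_3$ meets the plane $x=0$ in exactly two points, transversely, and meets the slab $|x|\le1$ only within distance $2$ of the $x$-axis.
\end{enumerate}
Then every deformation of $B_0$ on $\Omega$ with $E(B_t)\le R$ for all $t$ has $E(B_t)>1/10$ for all $t$.
\end{proposition}

The sets $\cO$ and $\cI$ may be badly distorted by a deformation. The following lemma lets us find paths inside them whose position we control.

\begin{lemma}\label{join}
Let $\alpha$ and $\beta$ be disjoint closed curves in $\RR^3$ with non-zero linking number. Suppose that $\alpha$ lies in a simply connected open set $W$ and that $\beta$ lies in a simply connected open set $W'$. Then some path in $W\cap W'$ joins a point of $\alpha$ to a point of $\beta$.
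\end{lemma}

\begin{proof}
Choose maps $u:\DD_1\to W$ and $u':\DD_1\to W'$ with boundary values $\alpha$ and $\beta$. Their images have positive distance from the complements of $W$ and $W'$, so a path for slightly perturbed maps can be completed by two short segments to a path for the original ones. We may therefore assume that $u$ and $u'$ are smooth. After translating $u'$ by a small generic vector, we may also assume that $0$ is a regular value of the map $(w,w')\mapsto u(w)-u'(w')$ on $\DD_1\times\DD_1$ and on its boundary faces.

The zero set of this map is a compact oriented $1$-manifold. Its endpoints on $\partial\DD_1\times\DD_1$ are the intersections of $\alpha$ with the disk $u'$, and their signed count is $\pm\lk(\alpha,\beta)\neq0$. So one of its arcs runs from $\partial\DD_1\times\DD_1$ to $\DD_1\times\partial\DD_1$. The common image of this arc under $u$ and $u'$ is the required path.
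\end{proof}

\begin{proof}[Proof of Proposition \ref{trap}]
Let $g_t$ be a deformation with $E(B_t)\le R$ for all $t$. We keep the names $A_i$ and $N_i$ for the moving tubes, and put $\cO_t=g_t(\cO)$ and $\cI_t=g_t(\cI)$. These two sets are disjoint, open and simply connected. Set $\eps=\sqrt{R/k}$. The choice of $k$ gives $7\eps<1/2$.

Our plan is to define an integer $\nu(t)$, to show that it is locally constant, and to show that it is $\pm1$ at $t=0$ and is $0$ whenever $E(B_t)\le 1/10$. We begin by locating the necklace at a fixed time $t$.

Call a line of one of the $N_i$ \emph{short} if its length is less than $2\eps$. A closed curve has diameter at most half its length, and the convex hulls of two linked curves intersect. Hence the union of a short line of $N_i$ and a short line of $N_{i+1}$ has diameter less than $2\eps$.

The tubes are disjoint, so their energies add up to $E(B_t)$. By Proposition \ref{cap}(1) we can choose a line $\alpha_i$ of each $N_i$ so that the lengths $\ell_i$ satisfy $k\sum\ell_i^2\le E(B_t)$. Then
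\[
\ell_i\le\eps,\qquad \sum_i\ell_i\le\sqrt{E(B_t)}.
\]
Pick a point $p_i\in\alpha_i$, and let $q:\RR/k\ZZ\to\RR^3$ be the closed polygon with $q(i)=p_i$. Since $|p_i-p_{i+1}|\le(\ell_i+\ell_{i+1})/2$, each edge of $q$ has length at most $\eps$, and the total length is at most $\sqrt{E(B_t)}$. Let $U$ be the open $7\eps$-neighborhood of $q$. Then
\begin{equation}\label{size}
U\ \text{lies in the open ball of radius}\ \tfrac12\sqrt{E(B_t)}+\tfrac12\ \text{about}\ p_1 .
\end{equation}

The polygon $q$ need not lie in $\cI_t$, so we also use a second kind of loop. A \emph{thread} is a loop $\zeta:\RR/k\ZZ\to\cI_t$ such that, for each $i$, the point $\zeta(i)$ lies on a short line of $N_i$ and the set $\zeta([i,i+1])$ has diameter less than $4\eps$.

\begin{lemma}\label{thread}
A thread exists. Every thread lies in $U$ and is homotopic to $q$ in $U$.
\end{lemma}

\begin{proof}
The open ball $W$ of radius $2\eps$ about $p_i$ contains $\alpha_i$ and $\alpha_{i+1}$. By Lemma \ref{join} these two lines are joined by a path in $W\cap\cI_t$. Extend it along the lines to a path from $p_i$ to $p_{i+1}$. The concatenation of these $k$ paths is a thread.

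If $\zeta$ is any thread, then $\zeta(i)$ and $p_{i+1}$ lie on short lines of consecutive tubes. So for $\tau\in[i,i+1]$ we have
\[
|\zeta(\tau)-q(\tau)|\le|\zeta(\tau)-\zeta(i)|+|\zeta(i)-p_{i+1}|+|p_{i+1}-q(\tau)|<4\eps+2\eps+\eps .
\]
The straight-line homotopy from $\zeta$ to $q$ therefore stays in $U$.
\end{proof}

Next we find lines of the chain that keep away from the necklace. Let $Z^*$ be the closed ball of radius $3R$ about $p_1$, which contains $U$. Since
\[
\frac{3\sqrt{3R^2}}{12R}+\frac{34\,(3R)^3}{2000R^3}<1,
\]
Proposition \ref{cap}(2) gives, for $j=1,2,4,5$, a line $\beta_j$ of $A_j$ disjoint from $Z^*$. Now apply Proposition \ref{cap}(3) to $A_3$, with $L=\sqrt R$ and $\delta=7\eps$. Here $L/\delta=\sqrt k/7$, and both terms on the right of the inequality are less than $1/2$. So some line of $A_3$ is disjoint from $U$.

A \emph{test} at time $t$ consists of a thread $\zeta$, a closed round ball $Z$ of radius at most $R$ that contains $\zeta$ in its interior, a line $\beta$ of $A_2$ disjoint from $Z$, and a line $\beta'$ of $A_4$ disjoint from $Z$. Tests exist, since by \eqref{size} we can take any thread, the ball of radius $R$ about $p_1$, and the lines $\beta_2$ and $\beta_4$.

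Given a test, form a loop by going from a point of $\beta$ to a point of $\beta'$ inside $\cO_t$, and returning inside $\RR^3\setminus Z$. The \emph{index} of the test is the linking number of this loop with $\zeta$. It does not depend on the two paths, because $\cO_t$ and $\RR^3\setminus Z$ are simply connected and disjoint from $\zeta$. It does not depend on their endpoints, because $\beta$ and $\beta'$ lie in both of these sets.

\begin{lemma}\label{index}
Let $\gamma$ be a line of $A_3$ disjoint from $U$. There is a loop $\lambda$ in $\gamma\cup(\RR^3\setminus Z^*)$ such that every test at time $t$ has index $\lk(q,\lambda)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{join} to $\beta_2\subset\RR^3\setminus Z^*$ and $\gamma\subset\cO_t$. It gives a path from $\beta_2$ to $\gamma$ in $\cO_t\setminus Z^*$. In the same way we get a path from $\gamma$ to $\beta_4$ in $\cO_t\setminus Z^*$. Joining these by an arc of $\gamma$ gives a path from $\beta_2$ to $\beta_4$ in $\cO_t$. Close it up by a path in $\RR^3\setminus Z^*$, and call the resulting loop $\lambda$. Note that $\lambda$ is disjoint from $U$.

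Consider any test $(\zeta,Z,\beta,\beta')$. The ball $Z$ meets $U$, so $Z\subset Z^*$ by \eqref{size}. The lines $\beta$ and $\beta_2$ are both linked with $\beta_1$, and all three are disjoint from $Z$. By Lemma \ref{join}, both $\beta$ and $\beta_2$ are joined to $\beta_1$ in $\cO_t\setminus Z$, and so they are joined to each other in that set. Using $\beta_5$ in place of $\beta_1$, we see that $\beta'$ is joined to $\beta_4$ in $\cO_t\setminus Z$.

Attach these two connecting paths to both halves of $\lambda$. The result is a loop of the kind used to define the index, and it is homotopic to $\lambda$ in the complement of $\zeta$. The index is therefore $\lk(\zeta,\lambda)$. This equals $\lk(q,\lambda)$ by Lemma \ref{thread}, since $\lambda$ avoids $U$.
\end{proof}

In particular all tests at time $t$ have the same index, which we call $\nu(t)$.

We claim that $\nu$ is locally constant. Take a test at time $t_0$, together with a loop that computes its index. Keep $Z$ fixed, and move the thread, the two lines and the path in $\cO_{t_0}$ by $g_t\circ g_{t_0}^{-1}$. Lengths of lines and diameters of compact sets vary continuously, and the conditions on them are strict inequalities. So for $t$ near $t_0$ we obtain a test at time $t$. Extend the return path along the tracks of its two endpoints, which stay outside $Z$. The loop and the thread then vary continuously and remain disjoint, so their linking number is constant. This proves the claim.

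We now compute $\nu(0)$. By hypothesis (4), any thread $\zeta$ at time $0$ satisfies
\[
|\zeta(\tau)-c(\tau)|<4\eps+\tfrac14+20\pi/k<1 .
\]
So $\zeta$ is homotopic to the circle $c$ within the $1$-neighborhood of $c$. Let $Z$ be the ball of radius $12$ about the origin, and let $\beta,\gamma,\beta'$ be any lines of $A_2,A_3,A_4$. Then $(\zeta,Z,\beta,\beta')$ is a test. By Lemma \ref{join} there are paths from $\beta$ to $\gamma$ in $\cO\cap\{x<-12\}$ and from $\gamma$ to $\beta'$ in $\cO\cap\{x>12\}$. Join them by an embedded arc of $\gamma$, and return outside $Z$. By hypothesis (5), this loop avoids the $1$-neighborhood of $c$ and crosses the flat disk bounded by $c$ exactly once. Hence $\nu(0)=\pm1$, and so $\nu(t)=\pm1$ for all $t$.

Finally, suppose that $E(B_t)\le1/10$ for some $t$. By \eqref{size}, the closed unit ball $Z_0$ about $p_1$ contains $U$. Since $3/\sqrt{10}+34/2000<1$, Proposition \ref{cap}(2) gives a line $\gamma$ of $A_3$ disjoint from $Z_0$. For this $\gamma$, the loop $\lambda$ of Lemma \ref{index} lies outside $Z_0$, while $q$ lies inside. Thus $\nu(t)=0$, a contradiction.
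\end{proof}

\section{Proof of Theorem \ref{specific}}\label{construction}

It remains to build a field that satisfies the hypotheses of Proposition \ref{trap}, has energy bounded independently of $R$, and is isotopic to a field of very small energy. We use two elementary facts.

First, every smooth simple closed plane curve is the core of arbitrarily thin tubes. Parametrize the curve as $\gamma:\RR/\ZZ\to\RR^3$ with constant speed $\ell$. Let $n$ be its unit normal in the plane, $\kappa$ its signed curvature, and $b$ the unit normal to the plane. For small $h>0$ put
\begin{equation}\label{planar}
e(\xi,s)=\gamma(s)+u\,n(s)+h\xi_2\,b,\qquad\text{where } u-\tfrac12\kappa(s)u^2=h\xi_1
\end{equation}
and $u$ is the small root. The Jacobian is $\ell(1-\kappa u)\cdot\partial_{\xi_1}u\cdot h=\ell h^2$, which is constant. Along a straight part of $\gamma$, the field of this tube is parallel to $\gamma$. Distinct lines of the tube are disjoint curves in parallel planes, so the tube is untwisted.

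Second, motions of tubes extend to isotopies.

\begin{lemma}\label{extend}
Let $Q$ be a finite disjoint union of compact solid tori, and let $j_t:Q\to\RR^3$ be a smooth path of embeddings whose Jacobian does not depend on $t$. Then there is an isotopy $G_t$ with $G_t\circ j_0=j_t$.
\end{lemma}

\begin{proof}
The velocity of the path is a divergence-free vector field on $j_t(Q)$. Since $H^2(Q;\RR)=0$, it is the curl of a vector potential, which can be chosen to depend smoothly on $t$. Extend the potential to $\RR^3$ with compact support, and let $G_t$ be the flow of its curl.
\end{proof}

\begin{proof}[Proof of Theorem \ref{specific}]
Given $R\ge12$, fix an even $k$ with $\log(\sqrt k/7)>256R^{3/2}$. We will use a large parameter $\Lambda\ge(12R)^2$ and a small parameter $\delta\in(0,1)$. Throughout, $C$ denotes constants that do not depend on $R$, $k$, $\Lambda$ or $\delta$.

We start with the chain. Fix once and for all five disjoint smooth simple closed plane curves, with consecutive ones having linking number $\pm1$. Choose them so that the first two lie in $\{x<-1\}$, the last two lie in $\{x>1\}$, and the third meets the slab $|x|\le2$ in the two segments $y=\pm1/2$, $z=0$. Surround them by disjoint tubes of the form \eqref{planar}. Take these so thin that only the third meets the slab $|x|\le1$, and that it does so inside the cylinder $y^2+z^2\le1$, with its field parallel to the $x$-axis.

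Dilate this picture by $\Lambda$. Give the third tube flux $1$ and the others flux $12R$. Each volume is now a fixed multiple of $\Lambda^3$, and so exceeds $2000R^3$ when $\Lambda$ is large. A tube of flux $\Phi$ has field strength at most $C\Phi\Lambda^{-2}$. So this \emph{slack chain} has energy at most $CR^2/\Lambda$.

Next we pinch it. Choose a smooth even function $a:\RR\to(0,1]$ with $|a'|\le2/\Lambda$ such that
\[
a(x)=\frac{\sqrt{1+x^2}}{\Lambda}\ \text{ for } |x|\le\frac\Lambda2,\qquad a(x)\ge\frac12\ \text{ for } |x|\ge\frac\Lambda2,\qquad a(x)=1\ \text{ for } |x|\ge\Lambda .
\]
Put $\chi(x)=\int_0^xa^2$, and define a diffeomorphism $P$ of $\RR^3$ by
\[
P\bigl(\chi(x),y,z\bigr)=\bigl(x,\ a(x)y,\ a(x)z\bigr).
\]
It preserves volume. Replacing $a$ by $1-\theta+\theta a$, for $0\le\theta\le1$, joins $P$ to the identity through volume-preserving diffeomorphisms. Let $A_1,\dots,A_5$ be the images under $P$ of the tubes of the slack chain.

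The inverse of $P$ is a translation on each of the half-spaces $x\ge\Lambda$ and $x\le-\Lambda$. Since $|\chi(x)|\le|x|$, it maps the slab $|x|\le\Lambda$ into itself. Thus $A_1$ and $A_2$ lie in $\{x<-\Lambda\}$, while $A_4$ and $A_5$ lie in $\{x>\Lambda\}$, and the energy outside the slab is still at most $CR^2/\Lambda$.

Inside the slab, each line of $A_3$ consists of two graphs over the $x$-axis, and the cross-section of $A_3$ at $x$ lies within distance $\Lambda a(x)$ of that axis. This gives hypothesis (5) of Proposition \ref{trap}. The map $P$ takes the unit vector in the $x$-direction at $(\chi(x),y,z)$ to $a^{-2}(1,a'y,a'z)$. For $y^2+z^2\le\Lambda^2$ this vector has length at most $\sqrt5\,a^{-2}$. So the new field has strength at most $C(\Lambda a)^{-2}$, and its energy in the slab is at most
\[
C\int_{-\Lambda}^{\Lambda}\frac{dx}{(\Lambda a(x))^2}\le C\int_{-\infty}^{\infty}\frac{dx}{1+x^2}+\frac{4C}{\Lambda}.
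\]
As $\Lambda\ge(12R)^2$, the \emph{pinched chain} $A_1,\dots,A_5$ has energy at most $C$.

We turn to the necklace. In the solid torus $T=\DD_1\times\RR/k\ZZ$, with coordinates $(w_1,w_2,\tau)$, place a circle of radius $2/3$ about each point $(0,0,i)$. Put it in the plane $w_2=0$ when $i$ is even and in the plane $w_1=0$ when $i$ is odd. These circles are disjoint, and consecutive ones have linking number $\pm1$. Surround them by disjoint congruent tubes of the form \eqref{planar}, of a shape independent of $k$, with the $i$-th tube inside $\DD_1\times(i-1,i+1)$.

For $\rho\ge\delta$ and $x_0\in\RR$, embed $T$ in $\RR^3$ by
\[
j_{\rho,x_0}(w_1,w_2,\tau)=\Bigl(x_0+hw_2,\ r\cos\frac{2\pi\tau}k,\ r\sin\frac{2\pi\tau}k\Bigr),
\qquad r=\sqrt{\rho^2+2\rho hw_1},\quad h=\frac{\delta^{3/2}}{k\rho^{1/2}} .
\]
We have $h\le\delta/k\le\rho/k$ and $|r-\rho|\le2h$, so this is an embedding whose derivative has norm at most $C\rho/k$. Its Jacobian has absolute value $2\pi\rho h^2/k=2\pi\delta^3/k^3$, which is independent of the point, of $\rho$ and of $x_0$.

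The images of the $k$ tubes are therefore tubes $N_1,\dots,N_k$, consecutive ones linked, whose common volume $V$ does not depend on $\rho$ or $x_0$. Give each of them flux $\sqrt{kV}$. By \eqref{energy}, each has energy at most $Ck(\rho/k)^2$. So the whole necklace has energy at most $C\rho^2$. When $\rho=10$ and $x_0=0$, the tube $N_i$ lies within distance $3h+20\pi/k<1/4$ of $c(i)$.

Let $B_0$ be the field of the pinched chain together with the necklace at $\rho=10$, $x_0=0$. Let $B_*$ be the field of the slack chain together with the necklace at $\rho=\delta$, $x_0=x_1$, where $x_1$ is very large. Our estimates give
\[
E(B_0)\le C_0,\qquad E(B_*)\le C\bigl(R^2/\Lambda+\delta^2\bigr),
\]
for an absolute constant $C_0$, which we may take to be at least $12$. Choose $\Lambda$ and $\delta$ so that $E(B_*)<\eta$.

The following motion carries $B_*$ to $B_0$. Pinch the chain, leaving the necklace far away. Increase $\rho$ until the necklace is wider than the whole chain, and then decrease $x_0$ to $0$. Finally decrease $\rho$ to $10$. In the last step the image of $T$ stays in the slab $|x|\le1$ at distance more than $7$ from the $x$-axis, so it misses the chain. We thus have a path of embeddings of the five tubes and $T$, with constant Jacobians. By Lemma \ref{extend} it is realized by an isotopy $G_t$.

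The chain and the necklace of $B_*$ lie in disjoint open round balls. Let $\cO$ and $\cI$ be the images of these balls under $G_1$, and let $\Omega$ be a ball containing $\cO$, $\cI$ and the support of the isotopy. All the hypotheses of Proposition \ref{trap} now hold for $B_0$, and its conclusion completes the proof.
\end{proof}

\section{Proof of Theorem \ref{levels}}\label{spectrum}

A \emph{copy of weight} $a$ of a field $B$ is a field $x\mapsto\lambda B((x-x_0)/r)$ with $\lambda,r>0$ and $\lambda^2r^3=a$. Passing to a copy multiplies the energy along every deformation by $a$. If a field is a sum of pieces with disjoint supports, then along any isotopy its energy is the sum of the energies of the pieces. We apply Theorem \ref{specific} with $C_0+3$ in place of $R$, and with two different choices of $\eta$.

\begin{proof}[Proof of Theorem \ref{levels}]
For the first statement, put $a_j=\bigl(10R(C_0+1)\bigr)^{-j}$ for $1\le j\le n$, and take $\eta=a_n/n$. Let $B$ be a sum of copies of $B_*$ of weights $a_1,\dots,a_n$, placed so that the corresponding copies of $\Omega$ are disjoint. Replacing the $j$-th summand by the corresponding copy of $B_0$ gives a field $B^j$ that is isotopic to $B$ and has energy at most $(C_0+1)a_j$.

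Along any isotopy of $B^j$ with energy at most $h_j=(C_0+2)a_j$, Theorem \ref{specific} keeps the energy of the $j$-th summand above $a_j/10$. Hence
\[
a_j/10\le m(B^j,h_j)\le(C_0+1)a_j .
\]
Each of these $n$ levels is at least $R$ times the next.

For the second statement take $\eta=1/20$, and let $\mu<1/20$ be the ground state energy of $B_*$. Choose closed balls $D_1,D_2,\dots$ that are centered on the $x$-axis, converge to the origin, and have disjoint projections to that axis, none of which contains the origin. In $D_j$ place a copy of $B_*$ with $C^j$ norm at most $2^{-j}$, and let $a_j$ be its weight. The sum $B$ of these copies is a field, and $\sum a_j<\infty$. Put $M=\mu\sum a_j$.

Fix $j$, and choose $n\ge j$ so that the summands beyond the $n$-th have total energy less than $a_j/2$. A shear $(x,y,z)\mapsto(x,y+\psi(x),z)$, made compactly supported by cutting off its vector potential, translates $D_1,\dots,D_n$ as far from each other and from the remaining balls as we wish, while fixing the remaining balls. We can then apply independent isotopies to the first $n$ summands. Carry the $j$-th to a copy of $B_0$, and carry the others to within a total of $a_j/2$ of their ground state energies. This gives a field $B^j$, isotopic to $B$, with
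\[
E(B^j)\le M+(C_0+1)a_j .
\]

Put $h_j=M+(C_0+2)a_j$, and consider an isotopy of $B^j$ along which the energy is at most $h_j$. For every $i$, the $i$-th summand has energy at least $\mu a_i$ at all times. So the $j$-th has energy at most $(C_0+2+\mu)a_j<(C_0+3)a_j$. By Theorem \ref{specific} its energy stays above $a_j/10$, and the total energy stays above $M+(1/10-\mu)a_j$. Therefore
\[
M+a_j/20\le m(B^j,h_j)\le M+(C_0+1)a_j .
\]
These levels are all greater than $M$ and converge to $M$, so infinitely many of them are distinct.
\end{proof}

\end{document}
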